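# A short proof of the Irving–Rattan theorem on factorizations of a full cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Rattan proved that the lower and upper areas of minimal factorizations of a full cycle are jointly distributed like the inversions and coinversions of labelled trees. We give a short proof from the definitions. Its main step reads a factorization as a sequence of seat swaps and follows the sum of the seat numbers of a set of players. No planar diagrams, generating functions or quoted results are needed.

## 1. Introduction

Permutations are multiplied from left to right. Let $\mathcal F_n$ be the set of factorizations
$$f=(a_1\,b_1)\cdots(a_n\,b_n),\qquad a_i<b_i,$$
of the cycle $\sigma_n=(0\,1\,\cdots\,n)$ into $n$ transpositions. Put
$$\operatorname{area}_L(f)=\binom n2-\sum_i a_i,\qquad \operatorname{area}_U(f)=\sum_i b_i-\binom n2 .$$

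Let $\mathcal T_n$ be the set of trees on $\{0,\dots,n\}$, rooted at $0$. In any rooted tree $T$ whose vertices are integers, a pair $(u,v)$ with $v$ a proper descendant of $u$ is an *inversion* if $u>v$ and a *coinversion* if $u<v$. Their numbers are $\operatorname{inv}(T)$ and $\operatorname{coinv}(T)$.

**Theorem 1** (Irving and Rattan [7, Theorem 2.1]). *For every $n\ge0$,*
$$\sum_{f\in\mathcal F_n}q^{\operatorname{area}_L(f)}\,t^{\operatorname{area}_U(f)}=\sum_{T\in\mathcal T_n}q^{\operatorname{inv}(T)}\,t^{\operatorname{coinv}(T)} .$$

### Previous proofs

The case $t=1$ follows from results of Kreweras [10], Stanley [13] and Biane [2] on parking functions. I know of two proofs of the full theorem, both by Irving and Rattan. Both rest on the theorem of Goulden and Yong [5] that identifies $\mathcal F_n$ with noncrossing trees whose edge labels increase around each vertex.

* The first proof [7] splits these diagrams at their outermost arches and applies the exponential formula. It treats the indecomposable pieces by a further bijection, which rotates and conjugates factors. It then compares the result with a functional equation for trees, adapted from the known case $t=1$.
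* The second proof [8] takes the planar dual of the diagram and shows that the areas become the major and comajor indices of a forest. It then quotes the theorem of Björner and Wachs [3] that major index and inversion number are equidistributed on labelled forests. Bijective proofs of that theorem are in [11, 6].

### What is new

The contribution is the proof. Like [8], it passes through the major index, and its intermediate statements are known. Lemmas 2 and 3 below are essentially the case $k=1$ of [8, Theorem 1.2], and the case of Lemma 4 that we need follows from [3].

The new step is the conservation argument in Lemma 3. It computes every factor $(a_i\,b_i)$ from the tree in a few lines, and so removes the Goulden–Yong theorem, the arch diagrams and planar duality. The appeal to [3] is replaced by a comparison of two relabellings in Lemma 4. Section 2 is therefore a complete proof, with neither of the theorems imported by [8].

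Several ideas are borrowed. The cycle-merging argument is due to Dénes [4], and moving labels from edges to vertices goes back to Moszkowski [12]. Recording players instead of seats is the "mind–body" form, due to Apostolakis and Ojakian [1], of the duality in [5]. Shifting labels cyclically is a familiar device for the major index of permutations, and it plays the role of the rotation in [7, Proposition 4.4].

Section 3 is not needed for Theorem 1. It gives a short proof of the other principal result of [7], on unimodal cycles, and answers a question asked there.

## 2. Proof of Theorem 1

In a rooted tree whose vertices are integers, let $p(v)$ be the parent of $v$. Let $h(v)$ be the size of the subtree consisting of $v$ and its descendants. Summing over non-root vertices $v$, define
$$\operatorname{dep}(T)=\sum_{v}h(v),\qquad \operatorname{maj}(T)=\sum_{v<p(v)}h(v).$$
The values of $h$ at the children of a vertex $u$ add up to $h(u)-1$, the number of proper descendants of $u$. Hence
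$$\operatorname{dep}=\operatorname{inv}+\operatorname{coinv}.\tag{1}$$

### Step 1: players and seats

Take seats $0,\dots,n$, each occupied by a player. Read a sequence of $n$ transpositions as instructions: at time $i$, the occupants of seats $a_i$ and $b_i$ swap. The sequence lies in $\mathcal F_n$ exactly when *everyone advances*. This means that a player who starts in seat $s<n$ ends in seat $s+1$, and the player who starts in seat $n$ ends in seat $0$.

Given $T\in\mathcal T_n$, take its vertices as the players and use the following rule:

> At time $v=1,\dots,n$, player $v$ swaps seats with its parent $p(v)$.

Whatever the initial seating, each player $u$ ends in the initial seat of $\pi(u)$, where $\pi=(n\;\,p(n))\cdots(1\;\,p(1))$.

The permutation $\pi$ is a single cycle. To see this, insert the edges of $T$ one at a time, multiplying the corresponding transpositions. Each edge joins two components, and a transposition of points in different cycles merges those cycles. So at every stage the cycles are supported on the components, one on each.

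Consequently there is exactly one initial seating in which player $0$ starts in seat $n$ and everyone advances: give seat $s$ to player $\pi^{s+1}(0)$. Use this seating, and let $\Phi(T)\in\mathcal F_n$ record the pairs of seats that are swapped.

**Lemma 2.** *The map $\Phi:\mathcal T_n\to\mathcal F_n$ is a bijection.*

*Proof.* Perform $f\in\mathcal F_n$ with unnamed players, and join the two players who swap at time $i$ by an edge $e_i$. The players of a connected component swap only with each other, so they occupy the same set of seats at the start and at the end. This set is invariant under $\sigma_n$, so it contains every seat. Thus the graph is connected. It has $n+1$ vertices and $n$ edges, so it is a tree.

The preimages of $f$ are obtained by naming the players so that player $0$ starts in seat $n$ and each $e_i$ joins player $i$ to its parent. There is exactly one such naming: root the tree at the player who starts in seat $n$, and give the name $i$ to the end of $e_i$ farther from the root. ∎

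### Step 2: conservation

**Lemma 3.** *If $f=\Phi(T)$, then*
$$\operatorname{area}_L(f)=\operatorname{maj}(T),\qquad \operatorname{area}_L(f)+\operatorname{area}_U(f)=\operatorname{dep}(T).$$

*Proof.* Fix $v\ne0$ and follow the sum of the seat numbers of the $h(v)$ players in the subtree at $v$. None of them starts in seat $n$, so each ends one seat higher, and the sum rises by $h(v)$ overall. A swap with both players inside the subtree, or both outside, leaves the sum unchanged. The only other swap is the one at time $v$. Therefore:

> At time $v$, player $v$ moves up by $h(v)$ seats and its parent moves down by $h(v)$ seats.

So $b_v-a_v=h(v)$, and summing over $v$ gives the second identity.

It also follows that $a_v$ is the seat of player $v$ just before time $v$. Until then, $v$ has swapped exactly with its children $c<v$, and each such swap moved it down by $h(c)$. If $x(v)$ is its initial seat, then
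$$a_v=x(v)-\sum_{c<v,\ p(c)=v}h(c).$$
Sum over $v=1,\dots,n$. The seats $x(v)$ are $0,\dots,n-1$ in some order, and the root $0$ has no smaller child. Hence $\sum_v a_v=\binom n2-\operatorname{maj}(T)$. ∎

### Step 3: two ways to raise the root

Let $\mathcal T_{n,r}$ be the set of trees on $\{0,\dots,n\}$ rooted at $r$, so that $\mathcal T_{n,0}=\mathcal T_n$.

**Lemma 4.** *For $0\le r\le n$, the pairs $(\operatorname{maj},\operatorname{dep})$ and $(\operatorname{inv},\operatorname{dep})$ have the same distribution on $\mathcal T_{n,r}$.*

*Proof.* We use induction on $n$ and, for fixed $n$, on $r$. The case $n=0$ is trivial.

Let $r=0$. Deleting the root leaves a partition of $\{1,\dots,n\}$ with an arbitrary rooted tree on each block. Since $0$ is the smallest label, $\operatorname{maj}$ and $\operatorname{inv}$ are the sums of their values on these trees. Likewise $\operatorname{dep}$ is $n$ plus the sum of its values. All three statistics depend only on the relative order of the labels. So for each fixed partition the claim follows by applying the induction hypothesis to each block and each choice of its root.

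To pass from $r$ to $r+1\le n$, we use two bijections $\mathcal T_{n,r}\to\mathcal T_{n,r+1}$. Both are relabellings, so both preserve $\operatorname{dep}$.

* *Exchange the labels $r$ and $r+1$.* Only one pair of vertices changes its relative order. This pair consists of the root and one of its descendants, and it becomes an inversion. So $\operatorname{inv}$ rises by $1$.
* *Add $1$ to every label modulo $n+1$.* The only comparisons that change involve the vertex $w$ whose label goes from $n$ to $0$. This vertex is not the root, since $r<n$. Before the shift, the children of $w$ contribute to $\operatorname{maj}$ and $w$ does not. Afterwards, $w$ contributes and its children do not. So $\operatorname{maj}$ rises by $h(w)-(h(w)-1)=1$.

Thus passing from $r$ to $r+1$ translates both distributions by $(1,0)$. ∎

**Proof of Theorem 1.** By Lemmas 2 and 3, the pair $(\operatorname{area}_L,\ \operatorname{area}_L+\operatorname{area}_U)$ on $\mathcal F_n$ is distributed like $(\operatorname{maj},\operatorname{dep})$ on $\mathcal T_n$. By Lemma 4 and (1), the latter is distributed like $(\operatorname{inv},\ \operatorname{inv}+\operatorname{coinv})$. Subtract the first coordinate from the second. ∎

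**Example.** Let $n=4$, with $p(2)=p(3)=0$ and $p(1)=p(4)=3$. Listing the players in seats $0,\dots,4$, the successive seatings are
$$13420\to31420\to31402\to01432\to01342 .$$
Thus $\Phi(T)=(0\,1)(3\,4)(0\,3)(2\,3)$. The differences $b_v-a_v$ are $1,1,3,1$, which are the subtree sizes, and $\operatorname{area}_L=6-5=1=\operatorname{maj}(T)$.

## 3. Supplement: other full cycles

For any full cycle $\sigma$ on $\{0,\dots,n\}$, let $\mathcal F_\sigma$ be the set of its factorizations into $n$ transpositions. For $f\in\mathcal F_\sigma$, put $L(f)=(a_1,\dots,a_n)$ and $U(f)=(b_1,\dots,b_n)$. Since $\sigma$ is a full cycle, the $n$ pairs $\{a_i,b_i\}$ form a connected graph on $\{0,\dots,n\}$, and hence a tree.

Call $\sigma=(0\,s_1\cdots s_n)$ *unimodal* if the sequence $0,s_1,\dots,s_n$ increases up to its maximum and decreases afterwards. Let $\mathcal P_n$ be the set of *parking functions*: sequences of $n$ nonnegative integers having at most $n-k$ entries $\ge k$, for each $0\le k\le n$. Let $\mathcal M_n$ be its image under the entrywise reflection $s\mapsto n-s$.

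**Theorem 5** ([7, Theorem 2.2]). *The maps $L$ and $U$ send $\mathcal F_\sigma$ into $\mathcal P_n$ and $\mathcal M_n$, respectively. Each is a bijection if and only if $\sigma$ is unimodal.*

The main work in [7] is to prove surjectivity, by means of an algorithm. We replace the algorithm by an induction on a largest entry, in the manner of Biane's treatment of $\sigma_n$ [2]. The remaining steps follow [7]. As there, we use the classical count $|\mathcal P_n|=(n+1)^{n-1}=|\mathcal T_n|$, due to Konheim and Weiss [9] and to Cayley.

*Proof.* The reflection $s\mapsto n-s$ preserves unimodality and exchanges the roles of $L$ and $U$, so it suffices to treat $L$. The factors with $a_i\ge k$ form a forest on $\{k,\dots,n\}$, so there are at most $n-k$ of them. Thus $L(f)\in\mathcal P_n$. By relabelling and Lemma 2, $|\mathcal F_\sigma|=|\mathcal T_n|=|\mathcal P_n|$.

Suppose $\sigma$ is not unimodal. Then some $s\neq0$ is smaller than its two distinct neighbours in the cycle. For either neighbour $c$, the product $\sigma\cdot(s\,c)$ has the form
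$$(0\,u_1\cdots u_{n-1})=(0\,u_1)\cdots(0\,u_{n-1}).$$
Appending the factor $(s\,c)$ gives a preimage of $(0,\dots,0,s)$ for each of the two choices of $c$. So $L$ is not injective.

Suppose $\sigma$ is unimodal. It suffices to show that $L$ is surjective. We use induction on $n$, the case $n=0$ being trivial. Let $(a_1,\dots,a_n)\in\mathcal P_n$ have largest entry $a$. Since $a<n$, it has a larger neighbour in the cycle. Reversing the order of the factors reverses $L$ and replaces $\sigma$ by the unimodal cycle $\sigma^{-1}$. So we may assume that $c=\sigma(a)>a$.

Let $j$ be the first index with $a_j=a$. Deleting $a_j$ leaves a parking function of length $n-1$ with all entries less than $c$. Deleting $c$ from the cycle leaves a unimodal cycle $\sigma'$ on the remaining symbols, and $\sigma=(a\,c)\,\sigma'$.

Apply the induction hypothesis, temporarily lowering the symbols above $c$ by one. It gives a factorization $\sigma'=\tau_1\cdots\tau_{n-1}$ that avoids $c$ and whose smaller entries form the shortened parking function. Then
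$$\sigma=\bar\tau_1\cdots\bar\tau_{j-1}\,(a\,c)\,\tau_j\cdots\tau_{n-1},$$
where $\bar\tau_i=(a\,c)\,\tau_i\,(a\,c)$ is $\tau_i$ with $a$ replaced by $c$. For $i<j$, the smaller entry of $\tau_i$ is less than $a$, so it is also the smaller entry of $\bar\tau_i$. This factorization is the required preimage. ∎

Irving and Rattan ask for which unimodal cycles the analogue of Theorem 1 holds [7, §2.2]. The following answers this for all full cycles.

**Proposition 6.** *Theorem 1 holds with $\mathcal F_\sigma$ in place of $\mathcal F_n$ if and only if $\sigma=\sigma_n$ or $\sigma=\sigma_n^{-1}$.*

*Proof.* Reversing the order of the factors preserves both areas, so the identity holds for $\sigma_n^{-1}$.

Conversely, suppose it holds for $\sigma$. The star centred at $0$ is the only tree in $\mathcal T_n$ with $\operatorname{dep}=n$. Hence exactly one $f\in\mathcal F_\sigma$ has $\sum_i(b_i-a_i)=n$. Its factors form a tree and all have $b_i=a_i+1$, so they are $(0\,1),\dots,(n-1\;\,n)$ in some order.

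No two consecutive factors commute, since exchanging them would give a second such factorization. Thus $|a_{i+1}-a_i|=1$ for all $i$. The $a_i$ are distinct, so they are monotone. The decreasing order has product $\sigma_n$, and the increasing order has product $\sigma_n^{-1}$. ∎
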